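\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\rbar}{\bar\rho}
\newcommand{\ad}{{\operatorname{ad}}}
\newcommand{\scn}{{\operatorname{sc}}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}

\theoremstyle{plain}
\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{prop}{Proposition}
\swapnumbers
\newtheorem{stmt}{}[subsection]
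\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{The minimal lift of a local Galois representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finite extension of $\Q_\ell$, let $p\ne\ell$ be an odd prime, and let $G$ be a reductive group over the Witt vectors $\OO$ of a finite field of characteristic $p$. If $p$ is \emph{pretty good} for $G$, we show that (i) every $G$-valued mod $p$ representation of the Galois group of $F$ has a lift to $G(\OO)$ whose restriction to inertia is canonical and has a smooth centralizer, and (ii) the lifts with this restriction form a formally smooth component of the universal lifting space. Such minimally ramified components were known for $\GL_n$, and for other groups when $p$ is large. We also show that a lift to the Witt vectors of $\overline{\mathbf F}_p$ exists for every odd good prime.

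The proofs extend McNinch's method of equidimensional nilpotent sections from a single nilpotent element to a representation of the inertia group. The main point is to control the outer automorphism which inertia induces on the centralizer of its prime-to-$p$ part.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The main results}
\label{sub:main}

Fix distinct primes $\ell$ and $p$, with $p$ \emph{odd}. Let $F$ be a finite extension of $\Q_\ell$, with absolute Galois group $\Gamma$ and inertia group $I$. Let $k_0$ be a finite field of characteristic $p$ and put $\OO=W(k_0)$. Let $G$ be a smooth affine $\OO$-group scheme such that $G^o$ is reductive and $G/G^o$ is finite \'etale of order prime to $p$.

The lifts of a continuous homomorphism
\[
  \rbar:\Gamma\to G(k_0)
\]
to local Artinian $\OO$-algebras with residue field $k_0$ are classified by a complete local ring $R^\square$. In general this ring is neither a domain nor formally smooth. Ramakrishna's method for lifting global Galois representations \cite{Ra}, \cite{Pa} requires, at each place of ramification not above $p$, a formally smooth quotient of $R^\square$ of relative dimension $\dim G$ which is stable under conjugation. One expects to obtain it from the lifts that are ``no more ramified than $\rbar$''. The problem is to say what this means and to prove that such lifts exist.

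We solve this problem when $p$ is \emph{pretty good} for $G^o$; see \S\ref{sub:pretty-good}. Every odd prime is pretty good for the general linear, symplectic and orthogonal groups. So is every $p\ge5$ for the groups of type $G_2,F_4,E_6,E_7$, and every $p\ge7$ for $E_8$. We call two lifts \emph{strictly conjugate} if they are conjugate by a section of $G$ which reduces to $1$. The notion of a \emph{minimal} lift of $\rbar|_I$ is defined in \S\ref{sub:definition}.

\begin{theoreml}
\label{thm:A}
Suppose that $p$ is pretty good for $G^o$. Then $\rbar|_I$ has a minimal lift $\rho_I:I\to G(\OO)$, and it is unique up to strict conjugacy. The centralizer of $\rho_I(I)$ in $G$ is smooth over $\OO$, and $\rho_I$ extends to a lift $\Gamma\to G(\OO)$ of $\rbar$.
\end{theoreml}

\begin{theoreml}
\label{thm:B}
Under the same hypothesis, the lifts of $\rbar$ whose restriction to $I$ is strictly conjugate to $\rho_I$ are classified by a quotient
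\[
  R^{\min}\simeq\OO[[x_1,\dots,x_d]],\qquad d=\dim G,
\]
of $R^\square$, and $\Spec R^{\min}$ is an irreducible component of $\Spec R^\square$. The tangent space of this deformation condition is the group of unramified classes in $H^1(\Gamma,\Lie G_{k_0})$.
\end{theoreml}

No extension of $k_0$ is needed. For the bare existence of a lift, the hypothesis on $p$ can be weakened. The next result applies, for instance, to $\SL_n$ and $\PGL_n$ when $p$ divides $n$.

\begin{theoreml}
\label{thm:C}
Suppose that $G=G^o$ and that the odd prime $p$ is good for $G$. Then $\rbar$ has a lift $\Gamma\to G(W(\overline{\mathbf F}_p))$.
\end{theoreml}

We do not treat $p=2$ or the bad primes, and we do not claim that the conclusions fail there. Nor do we decide whether a smooth component always exists when $p$ is good but not pretty good.

\subsection{Earlier work}

For $G=\GL_n$ and any $p\neq \ell$, minimally ramified lifts were constructed by Clozel, Harris and Taylor \cite[\S2.4.4]{CHT}, using Clifford theory. Booher \cite{Bo} treated symplectic and orthogonal similitude groups when $p$ is large compared with the dimension of the natural representation. The closest result to ours is that of Booher, Cotner and Tang \cite{BCT}. They construct a canonical smooth component for an arbitrary reductive group, provided that $p$ exceeds an effective constant depending on the root datum. Their construction rests on a group-theoretic form of the isotypic decomposition, and it needs $p$ to be prime to the orders of certain component groups. Theorems \ref{thm:A} and \ref{thm:B} replace that lower bound by the condition that $p$ be odd and pretty good.

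The dimension of $R^\square[1/p]$ was found in \cite{BG} and \cite{BP}. The flatness theorem of Dat, Helm, Kurinczuk and Moss \cite{DHKM} produces lifts for every $p\neq\ell$, but only over an extension of $\OO$ which may be ramified.

\subsection{Equidimensional sections}

Our starting point is an idea of McNinch \cite{Mc}. To compare a nilpotent element in characteristic $p$ with one in characteristic $0$, he joins them by a section over the Witt vectors whose centralizer has fibers of equal dimension. Such a section is moved into a parabolic subgroup scheme, where its orbit is dense and separable on each fiber. Conjugacy questions then become questions about smooth transporters, and Hensel's lemma answers them.

Sections of this kind, under the name \emph{pure}, also underlie \cite{Bo} and \cite{BCT}. Their centralizers are studied in \cite{Co}. We give a complete proof in \S\ref{sec:unipotent} of the one statement about them that we need, following the method of \cite[\S5.6]{Mc}.

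\subsection{The outer action of inertia}

Write $I=\Lambda\rtimes\tau^{\Z_p}$, where $\Lambda$ has order prime to $p$. As in the works just cited, we begin by lifting $\rbar|_\Lambda$, and we let $H$ be the connected centralizer of the lift. It remains to lift the unipotent element $\rbar(\tau)$.

For small $p$ the action of $\tau$ on $H$ need not be inner, and a unipotent lift may not exist. Take for example $G=\GL_p$. Suppose that $\Lambda$ acts by $p$ distinct characters which $\tau$ permutes cyclically. Then every lift sends $\tau$ to a non-scalar element whose $p$-th power is scalar. Elements of order $p$ in a Weyl group give rise to the same difficulty in other groups, where Clifford theory is not available.

We deal with it in two steps. First, Herpel's theorem on smooth centralizers \cite{He} restricts the action of $\tau$ on $H$: it can permute the simple factors, but no power of it acts on a factor by an outer automorphism, and its coinvariants on the characters of the center have no $p$-torsion. Second, the relevant coset of $H$ contains an element of finite order \emph{over the Witt vectors}. We find this element by comparison with the Tits group of $G^o$. Both steps are in \S\ref{sec:H}.

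In \S\ref{sec:minimal} we deduce that minimal lifts exist and are unique. Uniqueness then gives the lift of Frobenius, the descent to $\OO$, and the smoothness of every component of the centralizer. The proofs of the theorems are completed in \S\ref{sub:proof-A}, \S\ref{sub:proof-B} and \S\ref{sub:proof-C}.

\section{Some recollections}

\subsection{Assumptions and notation}
\label{sub:notation}

Let $k$ be an algebraic closure of $k_0$, let $\A=W(k)$, and let $K$ be the field of fractions of $\A$. Until \S\ref{sec:frobenius} we regard $G$ as a group scheme over $\A$. A bar denotes reduction modulo $p$. Homomorphisms from profinite groups are continuous. For a group scheme $M$ and a local ring $A$, we write $M(A)_1$ for the group of sections which reduce to $1$ over the residue field.

We use the following facts without further comment. The $k$-points of a smooth $\A$-scheme lift to $\A$. A reductive $\A$-group $M$ is split, and $M(\A)$ acts transitively on its maximal tori and on its Borel pairs; see \cite{Con}.

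Since $p$ is odd, $\U=1+p\A$ is a torsion-free $\Z_p$-module. Hence the torsion subgroup of $T(\A)$ maps isomorphically onto $T(k)$ for each $\A$-torus $T$; we call its elements \emph{Teichm\"uller} elements.

If $g\in M(\A)$ and $\bar g$ has $p$-power order, then $g^x$ is defined for all $x\in\Z_p$. We call $g$ \emph{unipotent} if it is unipotent in $M(K)$.

\subsection{Groups of order prime to $p$}

\begin{stmt}
\label{st:lift-p'}
Let $\Lambda$ be a profinite group of order prime to $p$. Every homomorphism $\Lambda\to G(k)$ lifts to $G(\A)$. A lift has the same kernel as its reduction, and any two lifts are strictly conjugate.
\end{stmt}

\begin{proof}
The congruence filtration of $G(\A)_1$ has quotients isomorphic to $\Lie G_k$. These are killed by $p$, and they have no higher cohomology for a finite group of order prime to $p$. Now use successive approximation.
\end{proof}

\begin{stmt}
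\label{st:fixed}
Let a finite group $\Delta$ of order prime to $p$ act on a smooth affine group scheme $M$ over $\A$ or over $k$. Then $M^\Delta$ is smooth, with Lie algebra $\Lie(M)^\Delta$. If $M^o$ is reductive, then $(M^\Delta)^o$ is reductive, and it is open and closed in $M^\Delta$.
\end{stmt}

\begin{proof}
For the first assertion see \cite[\S3]{Ed}. The fibers of $(M^\Delta)^o$ are reductive by \cite[Thm. 2.1]{PY}, and the rest is \cite[Prop. 3.1.3]{Con}.
\end{proof}

\subsection{Pretty good primes}
\label{sub:pretty-good}

Let $(X,Y,\Phi,\Phi^\vee)$ be the root datum of a connected reductive group. The prime $p$ is \emph{good} if it divides no coefficient of the highest root of any component of $\Phi$. It is \emph{pretty good} if, in addition, neither $X/\Z\Phi$ nor $Y/\Z\Phi^\vee$ has $p$-torsion. Herpel \cite[Thm. 1.1]{He} proved that in a connected reductive group in pretty good characteristic, the centralizer of every closed subgroup scheme is smooth.

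\begin{stmt}
\label{st:herpel}
Suppose that $p$ is pretty good for $G^o$. For every subgroup $\Sigma\subset G(k)$, the scheme-theoretic centralizer of $\Sigma$ in $G_k$ is smooth.
\end{stmt}

\begin{proof}
Put $\Sigma_0=\Sigma\cap G^o(k)$. By Herpel's theorem, applied to the closure of $\Sigma_0$, the group $M=C_{G^o_k}(\Sigma_0)$ is smooth. The finite group $\Sigma/\Sigma_0$ has order prime to $p$ and acts on $M$. Its fixed points form an open subgroup of $C_{G_k}(\Sigma)$, and this subgroup is smooth by \ref{st:fixed}.
\end{proof}

\subsection{A criterion for smoothness}

Equality of the dimensions of the fibers controls a group scheme only near its identity section. The other components need a separate hypothesis.

\begin{stmt}
\label{st:smooth}
Let $C$ be an affine $\A$-group scheme of finite type. Suppose that $C_k$ is smooth, that $\dim C_K=\dim C_k$, and that $C(\A)\to C(k)$ is surjective. Then $C$ is smooth over $\A$.
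\end{stmt}

\begin{proof}
Let $J\subset\A[C]$ be the augmentation ideal and put $e=\dim C_k$. By Nakayama's lemma, $J/J^2$ is generated by $e$ elements. They define surjections
\[
  \A[x_1,\dots,x_e]/(x_1,\dots,x_e)^n\to\A[C]/J^n\qquad(n\ge1).
\]
Since $K$ has characteristic $0$, the group $C_K$ is smooth, and it has dimension $e$. So these maps are bijective after tensoring with $K$. Their sources are torsion-free, so they are bijective. Thus $C$ is smooth over $\A$ at the identity of $C_k$. Translating by $C(\A)$, we see that $C$ is smooth at every closed point of $C_k$, hence at every point of $C_k$. It is also smooth at the points of $C_K$.
\end{proof}

\section{Equidimensional unipotent sections}
\label{sec:unipotent}

In this section $S$ is a simple adjoint group over $\A$ for which $p$ is good, and $S_\scn$ is its simply connected cover. A unipotent section $u\in S(\A)$ is \emph{equidimensional} if $\dim C_{S_K}(u)=\dim C_{S_k}(\bar u)$.

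\subsection{Unipotent classes over a field}

Fix a Borel pair of $S$. Let $\mathcal D$ be the set of dominant cocharacters given by the weighted Dynkin diagrams of the nilpotent orbits in characteristic $0$. For $\lambda\in\mathcal D$, let $P_\lambda$ be the parabolic subgroup scheme determined by $\lambda$. Let $V_\lambda$ be the product of the root subgroups $U_\alpha$ with $\langle\alpha,\lambda\rangle\ge2$. It is a smooth, closed, normal subgroup scheme of $P_\lambda$.

\begin{stmt}
\label{st:classes}
Over an algebraically closed field of characteristic $0$ or $p$, the group $P_\lambda$ has a dense orbit $V_\lambda^\circ$ on $V_\lambda$. Every point of $S$ which centralizes an element of $V_\lambda^\circ$ lies in $P_\lambda$. Each unipotent class meets $V_\lambda^\circ$ for exactly one $\lambda\in\mathcal D$.
\end{stmt}

\begin{proof}
We may replace $S$ by $\widetilde S$, where $\widetilde S=\GL_n$ if $S=\PGL_n$ and $\widetilde S=S_\scn$ otherwise. For the Lie algebra, with $V_\lambda$ replaced by $\Lie V_\lambda$, the assertions are due to Dynkin and Kostant in characteristic $0$ and to Premet \cite[\S2]{Pr} in characteristic $p$. A Springer isomorphism \cite[\S6.20]{Hu} transfers them to the group. Indeed it carries $V_\lambda$ onto $\Lie V_\lambda$, since each consists of the points $x$ for which $\lambda(a)\cdot x$ tends to the base point to order at least $2$ as $a\to0$.
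\end{proof}

\subsection{Existence and conjugacy}
\label{sub:unip}

\begin{stmt}
\label{st:orbit-map}
Let $v\in V_\lambda(\A)$ with $\bar v\in V_\lambda^\circ(k)$. Then $v$ is equidimensional, and every lift of $\bar v$ to $V_\lambda(\A)$ is conjugate to $v$ under $P_\lambda(\A)_1$.
\end{stmt}

\begin{proof}
The prime $p$ is pretty good for the group $\widetilde S$ above, and $\widetilde S\to S$ is smooth. We identify $V_\lambda$ with the corresponding subgroup of $\widetilde S$. The centralizer of $\bar v$ in $\widetilde S_k$ is smooth by Herpel's theorem. By \ref{st:classes} it is therefore contained, as a scheme, in the preimage of $P_{\lambda,k}$. So the orbit of $\bar v$ under $P_{\lambda,k}$ is separable as well as dense.

It follows that the orbit map $P_\lambda\to V_\lambda$ of $v$ is smooth on the closed fiber. Both schemes are smooth over $\A$, so the orbit map is smooth along the identity section. The conjugacy assertion now follows from Hensel's lemma. Moreover the orbit of $v$ is dense in the generic fiber. By \ref{st:classes}, both centralizers have dimension $\dim P_\lambda-\dim V_\lambda$.
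\end{proof}

\begin{prop}
Every unipotent element $\bar u\in S(k)$ lifts to an equidimensional unipotent section lying in the image of $S_\scn(\A)$. Any two equidimensional unipotent lifts of $\bar u$ are conjugate under $S(\A)_1$.
\end{prop}

\begin{proof}
After conjugating by $S(\A)$, which also acts on $S_\scn$, we may assume that $\bar u\in V_\lambda^\circ(k)$. Any lift $v\in V_\lambda(\A)$ is equidimensional by \ref{st:orbit-map}, and it comes from $S_\scn(\A)$.

Let $u$ be another equidimensional unipotent lift. By the Jacobson--Morozov theorem over $K$, there are $\mu\in\mathcal D$ and $g\in S(K)$ with $gug^{-1}\in V_\mu^\circ(K)$. Since $S/P_\mu$ is projective, we have $S(K)=P_\mu(K)S(\A)$. So we may take $g\in S(\A)$, and then $u_1=gug^{-1}$ lies in $V_\mu(\A)$. The $P_{\mu,k}$-orbit of $\bar u_1$ has dimension at least
\[
  \dim P_\mu-\dim C_{S_k}(\bar u)=\dim P_\mu-\dim C_{S_K}(u)=\dim V_\mu .
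\]
Hence $\bar u_1\in V^\circ_\mu(k)$, and $\mu=\lambda$ by \ref{st:classes}.

Thus $\bar u_1$ and $\bar u$ are conjugate under $P_\lambda(k)$. As $P_\lambda(k)$ contains the centralizer of $\bar u$, we get $\bar g\in P_\lambda(k)$. Multiplying $g$ on the left by an element of $P_\lambda(\A)$, we may assume that $\bar g=1$. Then $gug^{-1}$ is a lift of $\bar u$ to $V_\lambda(\A)$, and \ref{st:orbit-map} applies.
\end{proof}

\section{The centralizer of the prime-to-$p$ part of inertia}
\label{sec:H}

From now until \S\ref{sec:good}, we assume that $p$ is pretty good for $G^o$.

\subsection{The group $H$}
\label{sub:H}

Let $\Lambda$ be the kernel of a surjection $I\to\Z_p$. It is the largest closed normal subgroup of $I$ of order prime to $p$. Let $\tau$ generate a Sylow pro-$p$ subgroup of $I$, so that $I=\Lambda\rtimes\tau^{\Z_p}$.

In this section and the next, $\rbar$ is any homomorphism $I\to G(k)$. The element $\bar t=\rbar(\tau)$ has $p$-power order, so it lies in $G^o(k)$. Using \ref{st:lift-p'}, choose a lift $\sigma:\Lambda\to G(\A)$ of $\rbar|_\Lambda$, and put
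\[
  \Delta=\sigma(\Lambda),\qquad H=C_G(\Delta)^o .
\]
By \ref{st:fixed}, $H$ is a reductive $\A$-group.

To extend $\sigma$ to a lift of $\rbar$ is to give a lift $t\in G(\A)$ of $\bar t$ such that
\begin{equation}
\label{eq:t}
\tag{$*$}
  t\sigma(\gamma)t^{-1}=\sigma(\tau\gamma\tau^{-1})\qquad(\gamma\in\Lambda).
\end{equation}
One such lift $t_0$ exists, by the uniqueness in \ref{st:lift-p'}. The others are the elements of $H(\A)_1t_0$. Every element of $H(\A)t_0$ satisfies \eqref{eq:t}, lies in $G^o(\A)$, and normalizes $\Delta$ and $H$. If $t\in H(\A)_1t_0$, then $t^{p^N}\in H(\A)_1$ for all large $N$.

Fix a Borel pair $(T,B)$ of $H$. Write $X=X^*(T)$, let $\Phi\subset X$ be the set of roots of $H$, and let $Z$ be the center of $H$. The adjoint group $H_\ad$ is a product of simple groups, which we call the \emph{factors} of $H$. Conjugation by $t_0$ permutes them. We write $m(S)$ for the length of the orbit of the factor $S$; it is a power of $p$.

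\subsection{The action of $\tau$ on $H$}

\begin{stmt}
\label{st:torsion}
Let $\Psi$ be a subset of $\Phi$. Let $\bar n\in G(k)$ normalize $T_k$ and act on $X$ by $\theta$. Then $X/(\Z\Psi+(1-\theta)X)$ has no $p$-torsion.
\end{stmt}

\begin{proof}
Let $\Sigma\subset G(k)$ be generated by $\rbar(\Lambda)$, $T(k)$, $\bar n$ and the groups $U_\alpha(k)$ for $\alpha\in\Psi$. Since $H_k$ is open in the centralizer of $\rbar(\Lambda)$, the group $H_k\cap C_{G_k}(\Sigma)$ is open in $C_{G_k}(\Sigma)$. It is therefore smooth by \ref{st:herpel}. Since $C_H(T)=T$, it is the diagonalizable subgroup of $T_k$ whose character group is $X/(\Z\Psi+(1-\theta)X)$.
\end{proof}

\begin{stmt}
\label{st:structure}
\leavevmode
\begin{enumerate}
\item[(a)] The prime $p$ is good for $H$, and $H\to H_\ad$ is smooth.
\item[(b)] For each factor $S$, the element $t_0^{m(S)}$ acts on $S$ by an inner automorphism.
\end{enumerate}
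\end{stmt}

\begin{proof}
(a) Apply \ref{st:torsion} with $\bar n=1$. Taking $\Psi=\Phi$, we find that $Z$ is smooth, so $H\to H_\ad$ is smooth. Suppose that $p$ divides the coefficient of a simple root $\alpha$ in the highest root of some component of $\Phi$. Let $\Psi$ consist of that highest root and the other simple roots of the component. Then $\alpha$ has finite order divisible by $p$ in $X/\Z\Psi$, which is impossible.

(b) The class of $t_0^{m(S)}$ in the outer automorphism group of $S$ can be read on the closed fiber, so it has $p$-power order. Since $p$ is odd, it is trivial unless $p=3$ and $S$ has type $D_4$. Suppose that it is nontrivial, and choose $\bar n\in H(k)\bar t^{\,m(S)}$ normalizing $(T_k,B_k)$. Then $\theta$ fixes the central simple root $\alpha_2$ of $S$ and permutes $\alpha_1,\alpha_3,\alpha_4$ cyclically. Take
\[
  \Psi=\{\alpha_2,\ \alpha_1+\alpha_2+\alpha_3+\alpha_4\}.
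\]
In $X/(\Z\Psi+(1-\theta)X)$ we have $3\alpha_1=0$. The cocharacter
\[
  \eta=2\alpha_1^\vee+3\alpha_2^\vee+2\alpha_3^\vee+2\alpha_4^\vee
\]
is fixed by $\theta$. It pairs to $0$ with $\alpha_2$, and to $1$ with each of $\alpha_1,\alpha_3,\alpha_4$. So pairing with $\eta$ defines a map from the quotient to $\Z/3\Z$ sending $\alpha_1$ to $1$. Thus $\alpha_1$ has order $3$ in the quotient, contrary to \ref{st:torsion}.
\end{proof}

\begin{stmt}
\label{st:hilbert90}
Let $\theta$ be the automorphism of $Z$ induced by $t_0$, and suppose that $\theta^r=1$ with $r\ge 1$. If $z\in Z(\A)_1$ satisfies $z\,\theta(z)\cdots\theta^{r-1}(z)=1$, then $z=y\,\theta(y)^{-1}$ for some $y\in Z(\A)_1$.
\end{stmt}

\begin{proof}
Put $M=(X/\Z\Phi)\otimes\Z_p$, so that $Z(\A)_1=\Hom_{\Z_p}(M,\U)$. Let $\vartheta$ be the automorphism of $M$ with $\theta(y)=y\circ\vartheta$ for $y\in Z(\A)_1$. Apply \ref{st:torsion} with $\Psi=\Phi$ and with an element of $H(k)\bar t$ that normalizes $T_k$. We find that $M/(1-\vartheta)M$ is torsion-free, so that $(1-\vartheta)M$ is a direct summand of $M$.

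The hypothesis gives $z(\chi)^r=1$ for every $\chi\in M^\vartheta$. As $\U$ is torsion-free, $z$ is trivial on $M^\vartheta$. Thus $z=y\circ(1-\vartheta)$ for a homomorphism $y:(1-\vartheta)M\to\U$, and we may extend $y$ to $M$.
\end{proof}

\subsection{An element of finite order}
\label{sub:finite}

Over a sufficiently large extension of the coefficient ring, elements like the one below appear in \cite{DHKM}. For our purpose it is essential to find one over $\A$ itself.

\begin{prop}
The coset $H(\A)t_0$ contains an element $n$ of finite order which normalizes $T$ and $B$.
\end{prop}

\begin{proof}
Choose $n_0\in H(\A)t_0$ normalizing $T$ and $B$. The reductive group $L=C_{G^o}(T)$ is normalized by $\Delta$ and by $n_0$. Since $C_H(T)=T$, the torus $T$ is the identity component of $L^\Delta$.

Let $D$ be the torus with character group $X^*(L)^\Delta$, let $\pi:L\to D$ be the natural map, and put $L'=\ker\pi$. The lattice $X^*(L)^\Delta$ is saturated in $X^*(L)$, so $\pi$ is smooth. We claim that $\pi|_T$ is an \'etale isogeny. Since $\Delta$ has order prime to $p$ and acts trivially on $D$, the map
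\[
  \Lie T_k=(\Lie L_k)^\Delta\to\Lie D_k
\]
is surjective. On the other hand, $T$ is central in $L$ and is fixed by $\Delta$. So $X_*(T)\otimes\Q$ embeds in the $\Delta$-invariants of the dual of $X^*(L)\otimes\Q$, and $\dim T\le\dim D$. This proves the claim. In particular $T(\A)\to D(\A)$ is surjective with finite kernel.

Let $T_1$ be a maximal torus of $L$; it is also a maximal torus of $G^o$. By \cite{Ti}, some finite subgroup $\mathcal W\subset N_{G^o}(T_1)(\A)$ maps onto the Weyl group. The tori $T_1$ and $n_0T_1n_0^{-1}$ are conjugate under $L(\A)$. Hence $n_0=lw$ with $l\in L(\A)$ and $w\in\mathcal W$. Choose $y\in T(\A)$ with $\pi(y)=\pi(l)^{-1}$, and put
\[
  n=yn_0=l'w,\qquad l'=yl\in L'(\A).
\]
Then $n$ lies in $H(\A)t_0$ and normalizes $T$ and $B$.

Since $n$ normalizes $L$ and $\Delta$, it normalizes $L'$, and then so does $w$. As $w$ has finite order, some positive power of $n$ lies in $L'(\A)$. A further power centralizes $\Delta$, and so lies in $L^\Delta(\A)$. The subgroup $T(\A)$ has finite index in $L^\Delta(\A)$. Thus some positive power of $n$ lies in the finite group $T(\A)\cap L'(\A)$.
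\end{proof}

\section{Minimal lifts of inertia}
\label{sec:minimal}

\subsection{The definition}
\label{sub:definition}

Let $\rho:I\to G(\A)$ be a lift of $\rbar$. Form the group $H$ using $\sigma=\rho|_\Lambda$, and put $t=\rho(\tau)$. By \ref{st:structure}(b), for each factor $S$ there is a unique $u_S\in S(\A)$ such that $t^{m(S)}$ acts on $S$ as $\Int(u_S)$. The reduction $\bar u_S$ has $p$-power order. We call $\rho$ \emph{minimal} if
\begin{enumerate}
\item[(M1)] $\rho$ takes unipotent values on some open subgroup of $I$, and
\item[(M2)] $u_S$ is an equidimensional unipotent section for every factor $S$.
\end{enumerate}
Condition (M1) holds if and only if some positive power of $t$ is unipotent. It is enough to check (M2) for one factor in each orbit of $t$. A lift with values in $G(\OO)$ is called minimal if it is minimal as a lift to $G(\A)$.

\begin{stmt}
\label{st:intrinsic}
Minimality does not depend on the choice of $\tau$. If $\rho$ is minimal, if $\alpha$ is a continuous automorphism of $I$, and if $g\in G(\A)$, then $\Int(g)\circ\rho\circ\alpha$ is a minimal lift of its reduction.
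\end{stmt}

\begin{proof}
Another choice of $\tau$ has the form $\gamma\tau^x$ with $\gamma\in\Lambda$ and $x\in\Z_p^\times$. It acts on $H$ as $t^x$ does, so $u_S$ is replaced by $u_S^x$. Each of $u_S$ and $u_S^x$ is a $p$-adic limit of powers of the other. Hence one is unipotent if the other is, and they have the same centralizer in each fiber. The second assertion follows, since $\alpha$ preserves $\Lambda$ and $\alpha(\tau)$ is another choice of $\tau$.
\end{proof}

\subsection{Existence}

\begin{stmt}
\label{st:existence}
The homomorphism $\rbar$ has a minimal lift.
\end{stmt}

\begin{proof}
Keep the notation of \S\ref{sub:H}, and let $n$ be as in Proposition \ref{sub:finite}. Let $\iota:H_\scn\to H$ be the simply connected cover of the derived group, and let $Z^o$ be the maximal central torus of $H$. We have $\bar t\in H(k)\bar n$ and $H(k)=\iota(H_\scn(k))\,Z^o(k)$. If we multiply $n$ by a Teichm\"uller element of $Z^o(\A)$, it still has finite order and normalizes $(T,B)$. So we may assume that
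\[
  \bar t=\iota(\bar h)\,\bar n,\qquad \bar h\in H_\scn(k).
\]
For every lift $h=(h_S)\in H_\scn(\A)=\prod_S S_\scn(\A)$ of $\bar h$, the element $t=\iota(h)n$ lifts $\bar t$ and satisfies \eqref{eq:t}. Let $\theta$ be the automorphism of $H_\scn$ induced by $n$. For $r\ge 1$ we have
\[
  t^r=\iota(h^{[r]})\,n^r,\qquad\text{where } h^{[r]}=h\,\theta(h)\cdots\theta^{r-1}(h).
\]

We now choose $h$, one orbit of factors at a time. Fix a factor $S$, put $m=m(S)$, and choose the components of $h$ at the other factors of the orbit arbitrarily. The $S$-component of $h^{[m]}$ is then $h_Sb$, where $b\in S_\scn(\A)$ does not depend on $h_S$.

By \ref{st:structure}(b), $n^m$ acts on $S$ by an inner automorphism. This automorphism has finite order and preserves a Borel pair. It is therefore given by a Teichm\"uller element of a maximal torus of $S$, which lifts to some $y\in S_\scn(\A)$. Thus $u_S$ is the image of $h_Sby$ in $S(\A)$.

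The image of $\bar h_S\bar b\bar y$ in $S(k)$ is unipotent, and $p$ is good for $S$. By Proposition \ref{sub:unip}, that image has an equidimensional unipotent lift which comes from some $v\in S_\scn(\A)$. Now $\bar v$ and $\bar h_S\bar b\bar y$ differ by a central element of $S_\scn(k)$, and such an element lifts to the center of $S_\scn$. So we may assume that $\bar v=\bar h_S\bar b\bar y$. Put $h_S=vy^{-1}b^{-1}$. With these choices (M2) holds.

Finally, let $r$ be the order of $n$. Then $t^r=\iota(h^{[r]})$. Each $m(S)$ divides $r$, so the image of $h^{[r]}$ in $H_\ad(K)$ is unipotent by (M2). Hence the semisimple part of $h^{[r]}$ lies in the finite center of $H_\scn$. A positive power of $t$ is therefore unipotent, which is (M1).
\end{proof}

\subsection{Conjugacy}

\begin{stmt}
\label{st:unique}
Any two minimal lifts of $\rbar$ are strictly conjugate.
\end{stmt}

\begin{proof}
By \ref{st:lift-p'} we may assume that both lifts restrict to $\sigma$ on $\Lambda$. Let $t$ and $t'$ be their values at $\tau$, so that $t'\in H(\A)_1t$. Write $a$ and $a'$ for the automorphisms of $H_\ad$ which they induce.

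We first show that $a$ and $a'$ are conjugate under $H_\ad(\A)_1$. Fix a factor $S$ and put $m=m(S)$. On $S$ we have $a^m=\Int(u)$ and $a'^m=\Int(u')$, where $u$ and $u'$ are equidimensional unipotent sections with the same reduction. By Proposition \ref{sub:unip}, $u'=gug^{-1}$ for some $g\in S(\A)_1$. For $0\le j<m$, define an automorphism $\psi$ of the factor $a^j(S)$ by
\[
  \psi=a'^j\circ\Int(g)\circ a^{-j}.
\]
It reduces to the identity, so it is conjugation by a section which reduces to $1$. The equality $\psi a=a'\psi$ holds on $a^j(S)$ by construction when $j<m-1$. It holds when $j=m-1$ because $u'g=gu$. Doing this for each orbit, we obtain the required element of $H_\ad(\A)_1$.

By \ref{st:structure}(a), this element lifts to $H(\A)_1$. So after a strict conjugation we have $a=a'$. Then $t'=zt$ with $z\in Z(\A)_1$. Choose $r\geq1$ such that $t^r$ and $t'^r$ are unipotent and lie in $H(\A)$. With $\theta$ as in \ref{st:hilbert90}, we have $\theta^r=1$ and
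\[
  t'^r=z\,\theta(z)\cdots\theta^{r-1}(z)\cdot t^r .
\]
The first factor on the right is semisimple and commutes with $t^r$. By the uniqueness of the Jordan decomposition it is trivial. Now \ref{st:hilbert90} gives $y\in Z(\A)_1$ with $z=y\,\theta(y)^{-1}$. Thus $t'=yty^{-1}$, and $y$ centralizes $\sigma(\Lambda)$.
\end{proof}

\subsection{The centralizer of a minimal lift}
\label{sub:centralizer}

\begin{theorem}
Every homomorphism $\rbar:I\to G(k)$ has a minimal lift $\rho:I\to G(\A)$, which is unique up to strict conjugacy. The centralizer $C$ of $\rho(I)$ in $G$ is smooth over $\A$.
\end{theorem}

\begin{proof}
In view of \ref{st:existence} and \ref{st:unique}, it remains to check the three hypotheses of \ref{st:smooth}. The fiber $C_k$ is smooth by \ref{st:herpel}.

Next, each fiber of $C$ has the same dimension as the corresponding fiber of the fixed point scheme $H^t$. Over a field, an equivariant isogeny does not change the dimension of the group of fixed points of an automorphism. Apply this to the isogenies $Z^o\times H_\scn\to H$ and $H_\scn\to H_\ad$. On either fiber we get
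\[
  \dim H^t=\operatorname{rank}X_*(Z^o)^t+\sum_S\dim C_S(u_S),
\]
where $S$ runs over representatives of the orbits of factors. By (M2), the right side is the same over $K$ and over $k$.

Finally, let $\bar c\in C(k)$ and lift it to $g\in G(\A)$. Then $\Int(g)\circ\rho$ is a minimal lift of $\rbar$ by \ref{st:intrinsic}. By \ref{st:unique}, there is $g_1\in G(\A)_1$ such that $g_1g$ centralizes $\rho(I)$. Thus $\bar c$ lifts to $C(\A)$.
\end{proof}

\section{Frobenius and the lifting ring}
\label{sec:frobenius}

We return to the group $G$ over $\OO$ and to the homomorphism $\rbar:\Gamma\to G(k_0)$ of \S\ref{sub:main}. Choose a Frobenius element $\varphi\in\Gamma$, so that $\Gamma=I\rtimes\varphi^{\widehat\Z}$.

\subsection{Descent to $\OO$}

\begin{stmt}
\label{st:descent}
The homomorphism $\rbar|_I$ has a minimal lift with values in $G(\OO)$.
\end{stmt}

\begin{proof}
Let $\Fr$ be the Frobenius automorphism of $\A$ over $\OO$, and let $\rho:I\to G(\A)$ be a minimal lift. By transport of structure, $\Fr\circ\rho$ is another one. So $\Fr\circ\rho=\Int(g^{-1})\circ\rho$ for some $g\in G(\A)_1$. Since $\Fr-1$ is surjective on $\Lie G_k$, successive approximation gives $b\in G(\A)_1$ with $g=b^{-1}\Fr(b)$. Then $\Int(b)\circ\rho$ is fixed by $\Fr$.
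\end{proof}

\begin{stmt}
\label{st:transport}
Let $\rho,\rho':I\to G(\OO)$ be minimal lifts of their reductions, and let $\bar g\in G(k_0)$ conjugate the reduction of $\rho$ to that of $\rho'$. Then some lift $g\in G(\OO)$ of $\bar g$ satisfies $\Int(g)\circ\rho=\rho'$.
\end{stmt}

\begin{proof}
The transporter from $\rho$ to $\rho'$ is a closed $\OO$-subscheme of $G$. By \ref{st:intrinsic} and \ref{st:unique}, it has an $\A$-point. Over $\A$ it is thus a translate of the centralizer of $\rho(I)$, which is smooth by Theorem \ref{sub:centralizer}. Since $\A$ is faithfully flat over $\OO$, the transporter is smooth over $\OO$. So its point $\bar g$ lifts.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
\label{sub:proof-A}

A minimal lift $\rho_I:I\to G(\OO)$ exists by \ref{st:descent}. It is unique up to strict conjugacy by \ref{st:transport} with $\bar g=1$. Its centralizer $C$ is smooth over $\OO$, by Theorem \ref{sub:centralizer} and flat descent.

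The homomorphism $\gamma\mapsto\rho_I(\varphi\gamma\varphi^{-1})$ is minimal by \ref{st:intrinsic}. Its reduction is the conjugate of $\rbar|_I$ by $\rbar(\varphi)$. So \ref{st:transport} provides a lift $f\in G(\OO)$ of $\rbar(\varphi)$ such that
\[
  f\rho_I(\gamma)f^{-1}=\rho_I(\varphi\gamma\varphi^{-1})\qquad(\gamma\in I).
\]
Since $G(\OO)$ is profinite, the rule $\varphi\mapsto f$ extends $\rho_I$ to a lift of $\rbar$. \qed

\subsection{Proof of Theorem \ref{thm:B}}
\label{sub:proof-B}

Let $A$ run over the local Artinian $\OO$-algebras with residue field $k_0$. The functors $\widehat G(A)=G(A)_1$ and $\widehat C(A)=C(A)_1$ are formally smooth. Choose a formally smooth closed formal subscheme $E\subset\widehat G$, containing the identity section, whose tangent space is complementary to that of $\widehat C$. Multiplication $E\times\widehat C\to\widehat G$ is then an isomorphism.

The lifts of $\rbar$ to $G(A)$ which equal $\rho_I$ on $I$ are exactly the homomorphisms $\rho_c$, for $c\in\widehat C(A)$, defined by $\rho_c|_I=\rho_I$ and $\rho_c(\varphi)=fc$. Consider the natural map
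\[
  E(A)\times\widehat C(A)\to\{\text{lifts of $\rbar$ to $G(A)$}\},\qquad (e,c)\mapsto\Int(e)\circ\rho_c .
\]
Since $\widehat G(A)=E(A)\widehat C(A)$, its image is the set of lifts whose restriction to $I$ is strictly conjugate to $\rho_I$. The map is injective: the restriction to $I$ determines the coset $e\,\widehat C(A)$, hence $e$, and then the value at $\varphi$ determines $c$.

The functor $E\times\widehat C$ is represented by $R^{\min}\simeq\OO[[x_1,\dots,x_d]]$. The resulting map $R^\square\to R^{\min}$ is injective on tangent spaces, so it is surjective. By \cite{BG} or \cite{BP}, the ring $R^\square[1/p]$ is equidimensional of dimension $d$. Since $R^{\min}[1/p]$ is a domain of dimension $d$, the kernel of $R^\square\to R^{\min}$ is a minimal prime.

Lastly take $A=k_0[\varepsilon]$. A lift satisfies our condition exactly when its cocycle restricts to a coboundary on $I$. This is the assertion about the tangent space. \qed

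\section{Good primes}
\label{sec:good}

In this section we no longer assume that $p$ is pretty good. The new cases come from factors of type $A$, and we reduce them to a statement about determinants.

\subsection{Lifts with Teichm\"uller determinant}

\begin{stmt}
\label{st:det}
Every homomorphism $\bar r:\Gamma\to\GL_n(k)$ has a lift to $\GL_n(\A)$ whose determinant has finite order.
\end{stmt}

\begin{proof}
By \cite[Lem. 2.4.11, 2.4.12]{CHT}, $\bar r$ is a direct sum of representations $\Ind_{\Gamma'}^{\Gamma}(\bar\xi\otimes\bar w)$. Here $\Gamma'$ is an open subgroup containing $\Lambda$, the representation $\bar\xi$ is the reduction of a representation $\xi$ of $\Gamma'$ over $\A$ of rank prime to $p$, and $\bar w$ is trivial on $\Lambda$. Twisting $\xi$ by a character with values in $\U$, we may assume that $\det\xi$ has finite order. Induction and tensor product preserve the property of having a determinant of finite order. So it suffices to lift $\bar w$.

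The group $\Gamma'/\Lambda$ is the semidirect product of $\Z_p$ and $\widehat\Z$, with generators $\tau'$ and $\varphi'$ satisfying $\varphi'\tau'\varphi'^{-1}=\tau'^q$ for a power $q$ of $\ell$. The element $\bar w(\tau')$ is unipotent. So it is the reduction of the operator $u$ of multiplication by $x$ on a module
\[
  M=\bigoplus_i\bigl(\A[x]/(x-1)^i\bigr)^{m_i}.
\]
Choose $q^{1/2}\in\A^\times$. Let $f_0$ act on $\A[x]/(x-1)^i$ as $q^{(1-i)/2}$ times the ring automorphism $x\mapsto x^q$. Then $f_0uf_0^{-1}=u^q$ and $\det f_0=1$.

The element $\bar c=\bar f_0^{-1}\bar w(\varphi')$ commutes with $\bar u$. The automorphism group scheme of the $\A[x]$-module $M$ is the semidirect product of $\prod_i\GL_{m_i}$ and a smooth unipotent group. So $\bar c$ lifts to an automorphism $c$ whose component $c_i$ in each $\GL_{m_i}(\A)$ has Teichm\"uller determinant. Then $\det c=\prod_i(\det c_i)^i$ has finite order. The rule $\tau'\mapsto u$, $\varphi'\mapsto f_0c$ defines the required lift; it is continuous because each $\GL(M/p^NM)$ is a torsion group.
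\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
\label{sub:proof-C}

We work over $\A$, where $G$ is split. Two reductions are available for a central isogeny $G_1\to G_2$.

If the kernel has $p$-power order, then $G_1(k)=G_2(k)$, so the theorem for $G_1$ implies the theorem for $G_2$. If the kernel has order prime to $p$, the isogeny is \'etale and
\[
  G_1(\A)=G_1(k)\times_{G_2(k)}G_2(\A).
\]
In that case the theorem for $G_2$ implies the theorem for $G_1$.

Let $Z_G^o$ be the maximal central torus of $G$. Let $\mu$ be the prime-to-$p$ part of the kernel of $Z_G^o\times G_\scn\to G$. By the first reduction, we may replace $G$ by $(Z_G^o\times G_\scn)/\mu$. By the second, we may then replace it by the product of a torus and the quotient of $G_\scn$ by the prime-to-$p$ part of its center. The factors of this product can be treated one at a time.

For a torus, take the Teichm\"uller lift. A simple factor which is not of type $A$ is adjoint, because $p$ is good. Then $p$ is pretty good for it, and Theorem \ref{thm:A} applies over a finite field containing the values of $\rbar$.

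There remains the group $G=\SL_n/\mu_{n'}$, where $n'$ is the prime-to-$p$ part of $n$. Here $G(k)=\PGL_n(k)$. By Tate's theorem $H^2(\Gamma,\Q/\Z)=0$ \cite[\S6]{Se}, and $k^\times$ is a direct summand of $\Q/\Z$. So $\rbar$ comes from a homomorphism $\bar r:\Gamma\to\GL_n(k)$. Let $r$ be a lift of $\bar r$ as in \ref{st:det}.

The group $\Theta$ of Teichm\"uller scalars is divisible, so $r$ takes values in $\Theta\cdot\SL_n(\A)$. Since $\Theta\cap\SL_n(\A)=\mu_{n'}(\A)$, there is a homomorphism
\[
  \Theta\cdot\SL_n(\A)\to\SL_n(\A)/\mu_{n'}(\A)\subset G(\A)
\]
which is trivial on $\Theta$. Its composite with $r$ is a lift of $\rbar$. \qed

\end{document}
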